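\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\providecommand{\R}{\mathbb{R}}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\E}{\mathbb{E}}
\providecommand{\Prob}{\mathbb{P}}
\providecommand{\FF}{\mathcal{F}}
\providecommand{\QQ}{\mathcal{Q}}
\providecommand{\AAA}{\mathcal{A}}
\providecommand{\BB}{\mathcal{B}}
\providecommand{\PP}{\mathcal{P}}
\providecommand{\RR}{\mathcal{R}}
\providecommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[]{The pair correlation of Farey fractions with arbitrary denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the reduced fractions with denominators in an arbitrary set have Poisson pair correlation if and only if they have asymptotically no overlap with any rescaled Farey sequence. The proof rests on an inverse theorem for least common multiples, which also settles the weighted form of the model problem of Koukoulopoulos and Maynard.
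\end{abstract}

\maketitle

\section{Introduction}

The global distribution of the set $\FF_Q$ of Farey fractions of order $Q$ was tied to the Riemann hypothesis by Franel and Landau (\cite{Fra}, \cite{Lan}). Its distribution on the scale of the mean spacing is known unconditionally. Hall \cite{Hall} found the law of the gaps, and Boca and Zaharescu \cite{BZ} computed the correlations of all orders. These statistics are far from those of random points. In particular, the pair correlation function vanishes near the origin.

Much later work asks what remains of this repulsion when the denominators are restricted. It survives when they are coprime to a fixed integer or lie in a fixed reduced residue class \cite{BS}, and when they are square-free \cite{CC1}. Xiong and Zaharescu showed that the pair correlation is Poisson for prime denominators \cite{XZ1}, and that both behaviours occur for denominators coprime to a varying integer \cite{XZ2}. Further sufficient conditions for the Poisson law, which follow work of Xiao and apply to several thin sets of primes, are given in \cite{CC2}. For a single denominator $q$ with $\varphi(q)/q\rightarrow 0$ the Poisson law goes back to Hooley \cite{Hoo}. In this note we decide which of the two behaviours occurs for every set of denominators, however sparse or irregular.

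For a finite set $\QQ\subset\N$ we put
\begin{equation*}
\FF(\QQ)=\Big\{\frac{a}{q} : q\in\QQ,\ (a,q)=1\Big\}\subset\R/\Z,
\qquad \varphi(\QQ)=\vert\FF(\QQ)\vert=\sum_{q\in\QQ}\varphi(q).
\end{equation*}
Suppose that $\QQ$ is nonempty and write $N=\varphi(\QQ)$. Representing the fractions in $[0,1)$, we set for $\lambda>0$
\begin{equation*}
\RR_\QQ(\lambda)=\frac{1}{N}\,\#\Big\{(x,y,k)\in\FF(\QQ)^2\times\Z : 0<x-y+k\leq\frac{\lambda}{N}\Big\}.
\end{equation*}
For $\lambda<N$ this is the \emph{pair correlation measure} of the interval $(0,\lambda]$. A sequence $(\FF(\QQ_j))_j$ has \emph{Poisson pair correlation} if $\RR_{\QQ_j}(\lambda)\rightarrow\lambda$ for every $\lambda>0$.

The obvious sets with repulsion are the \emph{rescaled Farey sequences}
\begin{equation*}
\FF_{d,M}=\{x\in\R/\Z : dx\in\FF_M\},\qquad d,M\in\N,
\end{equation*}
where $\FF_M=\FF(\{1,\dots,M\})$. Each consists of $d$ shrunken copies of $\FF_M$ placed end to end, and
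\begin{equation}\label{1.1}
\FF_{d,M}=\FF\big(\{q : q/(q,d)\leq M\}\big),\qquad dM^2\ll\vert\FF_{d,M}\vert\leq dM^2 .
\end{equation}
We measure the overlap of $\FF(\QQ)$ with these sets by
\begin{equation*}
\kappa(\QQ)=\max_{d,M\in\N}\ \frac{\vert\FF(\QQ)\cap\FF_{d,M}\vert}{\vert\FF(\QQ)\cup\FF_{d,M}\vert}\in(0,1].
\end{equation*}

Our main result says that there is no other obstruction to the Poisson law. As usual, $[q,r]$ denotes the least common multiple.

\begin{theorem}\label{T1}
For every nonempty finite set $\QQ\subset\N$ and every $\lambda>0$,
\begin{equation}\label{1.2}
\RR_\QQ(\lambda)=\lambda+O\big(\kappa(\QQ)^{1/30}(\lambda^{1/3}+\lambda^{2/5})\big),
\end{equation}
with an absolute implied constant. For any sequence $(\QQ_j)_j$ of such sets, with $N_j=\varphi(\QQ_j)$, the following are equivalent.
\begin{itemize}
\item[(a)] $(\FF(\QQ_j))_j$ has Poisson pair correlation.
\item[(b)] $\liminf_j\RR_{\QQ_j}(\lambda)\geq\lambda$ for every $\lambda>0$.
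\item[(c)] For every $T\geq1$, the sum of $\varphi(q)\varphi(r)$ over the pairs $(q,r)\in\QQ_j^2$ with $[q,r]\leq TN_j$ is $o(N_j^2)$.
\item[(d)] $\kappa(\QQ_j)\rightarrow0$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The sets $\QQ_j$ need not be nested, and nothing is assumed about the size of their elements.

(ii) By (b), a failure of the Poisson law always shows up as repulsion at some distance.

(iii) Condition (c) is usually easy to test. For instance, it holds for $\QQ_j=\{n^k : n\leq j\}$ with $k\geq2$, because $N_j\asymp j^{k+1}$ while $[m,n]\geq j^{7/4}$ for all but $o(j^2)$ pairs $m,n\leq j$.
\end{remark}

When $\kappa(\QQ)$ is not small, the whole deviation from the Poisson law comes from a bounded number of dense subsets of rescaled Farey sequences.

\begin{theorem}\label{T2}
Let $0<\eps<1$. Every nonempty finite set $\QQ\subset\N$ has a partition $\QQ_0\cup\QQ_1\cup\dots\cup\QQ_J$, with $0\leq J\leq1/\eps$ and $\QQ_0$ possibly empty, with the following properties. For $1\leq i\leq J$, the set $\FF(\QQ_i)$ is a subset of relative density at least $\eps$ in a rescaled Farey sequence. If $\QQ'=\QQ\setminus\QQ_0$ and $\rho=\varphi(\QQ')/\varphi(\QQ)$, then for all $\lambda>0$
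\begin{equation}\label{1.3}
\RR_\QQ(\lambda)=(1-\rho^2)\lambda+\rho\,\RR_{\QQ'}(\rho\lambda)+O\big(\eps^{1/30}(\lambda^{1/3}+\lambda^{2/5})\big),
\end{equation}
where the second term is omitted if $\rho=0$.
\end{theorem}

In particular, if $\RR_\QQ(\lambda)=0$ for some $\lambda\leq1$, then $1-\rho\ll\eps^{1/30}\lambda^{-2/3}$. So the strong repulsion found in \cite{BZ} occurs only for sets that are almost entirely made of boundedly many dense pieces of rescaled Farey sequences.

For denominators of comparable size the obstruction takes a simpler form.

\begin{theorem}\label{T3}
Let $\QQ\subset[Q,2Q]$ be a nonempty set of positive integers.

{\rm (a)} There are an absolute constant $C$ and an integer $d\geq1$ such that
\begin{equation}\label{1.4}
\varphi(\QQ\cap d\Z)\geq e^{-C/\kappa(\QQ)}\max\{\varphi(\QQ),Q^2/d\}.
\end{equation}

{\rm (b)} Give each $q$ the weight $\varphi(q)/q$, and each pair the product of the weights of its entries. Let $\delta,D>0$. Suppose that $\QQ$ has weight $W\geq\delta Q/D$, and that the pairs $(q,r)\in\QQ^2$ whose greatest common divisor is at least $D$ have weight at least $\delta W^2$. Then there is an integer $d\gg_\delta D$ whose multiples in $\QQ$ have weight $\gg_\delta W$.
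\end{theorem}

Conversely, \eqref{1.1} shows that $\varphi(\QQ\cap d\Z)\geq c\max\{\varphi(\QQ),Q^2/d\}$ implies $\kappa(\QQ)\gg c$. Thus in a dyadic range the Poisson law fails exactly when, along a subsequence and with respect to the weight $\varphi$, a positive proportion of $\QQ$ fills a positive proportion of the multiples of a single integer, in the sense of \eqref{1.4}.

Without the weights, part (b) is the model problem that guided the proof of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard \cite[Section 3]{KM}. They showed, using a construction of Chow, that the unweighted statement is false, and noted that the weights destroy this counterexample \cite[Section 15]{KM}. Part (b) shows that with the weights there is no counterexample at all.

Theorem \ref{T1} does not extend as it stands to higher correlations (see Remark \ref{R2}), and we have no criterion for those. We do obtain the full Poisson law in one general situation. The case $\QQ_j=\{m_j\}$ is that of Hooley \cite{Hoo}.

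\begin{theorem}\label{T4}
Let $\varphi(m_j)/m_j\rightarrow0$, and let $\QQ_j$ be any nonempty finite set of integers of the form $m_jb$ with $b\in\N$ and $(b,m_j)=1$. Let $x$ be uniformly distributed in $\R/\Z$ and let $I_1,\dots,I_s$ be disjoint bounded intervals. Then the numbers of points of $\FF(\QQ_j)$ in the arcs $x+I_i/N_j$ converge in law to independent Poisson variables with means $\vert I_i\vert$. Moreover, the proportion of gaps of $\FF(\QQ_j)$ longer than $\lambda/N_j$ tends to $e^{-\lambda}$ for every $\lambda>0$.
\end{theorem}

Our tools come from the work on the Duffin--Schaeffer problem (\cite{PV}, \cite{KM}, \cite{GW}, \cite{ABH}, \cite{HVW}, \cite{KMY}). The variance estimates proved there hold for all sets of denominators, so they cannot separate Poisson from Farey behaviour when $\lambda$ is bounded. Their proofs find arithmetic structure only in a minimal counterexample, or in a subset that may be a vanishing proportion of the original set. The new step here is Proposition \ref{P1}, which finds the structure in a positive proportion of the original set, with polynomial bounds.

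\section{A formula for the pair correlation sums}

The letter $p$ always denotes a prime and $v_p$ the $p$-adic valuation. For $q,r,n\in\N$ and $z\geq3$ we put
\begin{equation*}
n(q,r)=\frac{qr}{(q,r)^2},\qquad w_z(n)=\exp\bigg(2\sum_{p\mid n}\min\Big\{1,\frac{z}{p}\Big\}\bigg).
\end{equation*}

Fix $q$ and $r$, and write $\ell=[q,r]$ and $n=n(q,r)$. Let $c(h)$ be the number of pairs $(x,y)\in\FF(\{q\})\times\FF(\{r\})$ with $x-y=h/\ell$ in $\R/\Z$. We recall its evaluation, which is the basis of the overlap estimates in \cite{PV}. It counts the representations of $h\in\Z/\ell\Z$ as the difference of an element of order $q$ and an element of order $r$, so it factors over the primes $p\mid\ell$. Let $i=v_p(q)$ and $j=v_p(r)$. If $i\neq j$, the local factor is $\varphi(p^{\min\{i,j\}})$ for $p\nmid h$ and $0$ for $p\mid h$. If $i=j$, it is $p^{i-1}(p-2)$ for $p\nmid h$ and $p^{i-1}(p-1)$ for $p\mid h$. Hence
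\begin{equation*}
c(h)=\frac{\varphi(q)\varphi(r)}{\ell}f(h),\qquad f(h)=\prod_p\big(a_p+b_p\mathbf{1}_{p\mid h}\big)\geq0,
\end{equation*}
where
\begin{equation*}
(a_p,b_p)=\begin{cases}
\big(\frac{p}{p-1},-\frac{p}{p-1}\big) & \mbox{if $p\mid n$,}\\[3pt]
\big(1-\frac{1}{(p-1)^2},\frac{p}{(p-1)^2}\big) & \mbox{if $p\mid\ell$ and $p\nmid n$,}\\[3pt]
(1,0) & \mbox{if $p\nmid\ell$.}
\end{cases}
\end{equation*}
In all cases $a_p+b_p/p=1$. With
\begin{equation*}
G(X)=G_{q,r}(X)=\sum_{1\leq h\leq X}f(h),\qquad \tau=\tau(q,r)=\frac{[q,r]}{N},
\end{equation*}
both of which are symmetric in $q$ and $r$, we obtain
\begin{equation}\label{2.1}
\RR_\QQ(\lambda)=\sum_{q,r\in\QQ}\frac{\varphi(q)\varphi(r)}{N^2}\cdot\frac{G(\lambda\tau)}{\tau}.
\end{equation}

We need two estimates, valid for all $z\geq3$. The first is
\begin{equation}\label{2.2}
G(X)-X\ll w_z(n)\log z,\qquad 0<X\leq z.
\end{equation}
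As in the overlap estimate of \cite{KMY}, it follows from the sieve of Legendre. No $h\leq X$ has a prime factor $p>z$. Expanding the product over $p\leq z$ and using $a_p+b_p/p=1$, we get
\begin{equation*}
G(X)=\Pi\cdot\bigg(X+O\Big(\prod_{p\leq z}(\vert a_p\vert+\vert b_p\vert)\Big)\bigg),\qquad \Pi=\prod_{p>z}a_p .
\end{equation*}
In the error term, each $p\mid n$ contributes a factor at most $4<e^2$, and the other primes together contribute $O(\log z)$. Let $\sigma=\sum_{p\mid n,\,p>z}1/p$. Then $1-O(1/z)\leq\Pi\leq e^{2\sigma}$, and so
\begin{equation*}
X\vert\Pi-1\vert\leq z(e^{2\sigma}-1)+O(1)\leq e^{2z\sigma}+O(1).
\end{equation*}
This proves \eqref{2.2}. The second estimate comes from extending the sum to all $h$ without prime factors $p>z$:
\begin{equation}\label{2.3}
\sum_{h\leq z}\frac{f(h)}{h}\leq\Pi\prod_{p\leq z}\frac{pa_p+b_p}{p-1}=\Pi\prod_{p\leq z}\frac{p}{p-1}\ll w_z(n)^{1/z}\log z .
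\end{equation}

\section{Pairs with small least common multiple}

In this section we prove the following inverse theorem.

\begin{proposition}\label{P1}
Let $A\geq1$, $z\geq3$, $N,T>0$ and $0<\kappa\leq1$. Let $\AAA,\BB\subset\N$ be finite sets with $\varphi(\AAA),\varphi(\BB)\leq N$, and suppose that
\begin{equation}\label{3.1}
\vert\FF(\AAA)\cap\FF_{d,M}\vert\leq\kappa\big(N+\vert\FF_{d,M}\vert\big)\qquad\mbox{for all $d,M\in\N$.}
\end{equation}
Then, with $C$ depending only on $A$,
\begin{equation}\label{3.2}
\sum_{\substack{q\in\AAA,\ r\in\BB\\ [q,r]\leq TN}}\frac{\varphi(q)\varphi(r)}{N^2}\,w_z\big(n(q,r)\big)^A\ll_A\kappa^{1/30}\big(T^{3/5}+T^{2/3}\big)(\log z)^C .
\end{equation}
\end{proposition}

Without the factor $\kappa^{1/30}$, bounds of this kind are known from \cite{HVW} and \cite{KMY}. We use a quality function in the spirit of \cite{KM}, and the concentration argument of Green and Walker \cite{GW}, as adapted to the weight $\varphi$ in \cite{HVW}. The gain comes from the exponent $2/7$ in \eqref{3.5} below. Homogeneity would suggest $1/3$, but concentration only requires an exponent larger than $1/4$, and we spend the difference on \eqref{3.1}.

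For nonnegative sequences, the Cauchy--Schwarz inequality gives
\begin{equation}\label{3.3}
\sum_i(\alpha_i\beta_i)^{2/3}\leq\Big(\sum_i(\alpha_i\beta_i)^{1/2}\Big)^{4/3}\leq\Big(\sum_i\alpha_i\Big)^{2/3}\Big(\sum_i\beta_i\Big)^{2/3}.
\end{equation}
The next lemma is a version of \cite[Lemma 2.1]{GW}. We include the proof, since our exponent is at the endpoint of the range treated there.

\begin{lemma}\label{L1}
Let $0<t\leq1/2$. Let $(\alpha_i)_{i\geq0}$, $(\beta_j)_{j\geq0}$ and $(m_{ij})_{i,j\geq0}$ be finitely supported probability vectors with $m_{ij}\leq t^{\vert i-j\vert}(\alpha_i\beta_j)^{2/3}$. Then for some $k\geq0$
\begin{equation}\label{3.4}
\sum_{\vert i-k\vert+\vert j-k\vert\geq2}m_{ij}\ll t^4 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $k$ so that $\alpha_k\beta_k=1-x$ is maximal. Then $\sum_{i\neq k}\alpha_i\leq x$ and $\sum_{j\neq k}\beta_j\leq x$. On the diagonal,
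\begin{equation*}
\sum_im_{ii}\leq(1-x)^{1/6}\sum_i(\alpha_i\beta_i)^{1/2}\leq1-\frac{x}{6}.
\end{equation*}
For each $s\in\Z$, the terms with $i-j=s$ and $i,j\neq k$ add up to at most $t^{\vert s\vert}x^{4/3}$, by \eqref{3.3}. A term with exactly one index equal to $k$ is at most $t^{\vert i-j\vert}x^{2/3}$. So the terms off the diagonal add up to $O(tx^{2/3})$. It follows that $x\ll tx^{2/3}$, that is, $x\ll t^3$. By the same two bounds, the sum in \eqref{3.4} is $\ll x^{4/3}+t^2x^{2/3}\ll t^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Put $L=TN$ and $w=w_z^A$. We call $(q,r)\in\AAA\times\BB$ an \emph{edge} if $[q,r]\leq L$, and give it the mass $\varphi(q)\varphi(r)w(n(q,r))$. Let $S$ be the total mass. We may assume that $S>0$.

A \emph{cell} is a triple $(\PP,u,v)$, where $\PP$ is a finite set of primes and $u,v\in\N$ have all their prime factors in $\PP$. To it we attach the sets
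\begin{equation*}
\begin{split}
\AAA'&=\{q\in\AAA : v_p(q)=v_p(u)\ \mbox{for all $p\in\PP$}\},\\
\BB'&=\{r\in\BB : v_p(r)=v_p(v)\ \mbox{for all $p\in\PP$}\},
\end{split}
\end{equation*}
the mass $S'$ of the edges in $\AAA'\times\BB'$, the integer $\Delta=n(u,v)$, and the \emph{quality}
\begin{equation}\label{3.5}
\frac{S'\Delta^{2/7}}{\big(\varphi(\AAA')\varphi(\BB')\big)^{2/3}},
\end{equation}
which is taken to be $0$ if $S'=0$. The cell $(\emptyset,1,1)$ has quality at least $SN^{-4/3}$.

Consider a cell of positive quality and a prime $p\notin\PP$. Let $\alpha_i$ be the proportion of $\varphi(\AAA')$ coming from $v_p(q)=i$, let $\beta_j$ be the proportion of $\varphi(\BB')$ coming from $v_p(r)=j$, and let $m_{ij}$ be the proportion of $S'$ coming from edges with both properties. If $m_{ij}>0$, then passing to the cell $(\PP\cup\{p\},up^i,vp^j)$ multiplies the quality by
\begin{equation}\label{3.6}
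\frac{m_{ij}}{p^{-2\vert i-j\vert/7}(\alpha_i\beta_j)^{2/3}}.
\end{equation}
The numerators add up to $1$. By \eqref{3.3}, the denominators add up to at most $\sum_{s\in\Z}2^{-2\vert s\vert/7}<11$. So one of the ratios \eqref{3.6} is at least $1/11$.

Let $p_0$ be a large absolute constant. Applying the last remark to each $p\leq p_0$ in turn, we find a cell of quality $\gg SN^{-4/3}$ with $\PP=\{p\leq p_0\}$. Now consider all cells for which $\PP$ consists of the primes $p\leq p_0$ and of some primes dividing elements of $\AAA\cup\BB$. Only finitely many of them have positive quality. We fix one of maximal quality, so that
\begin{equation}\label{3.7}
S\ll N^{4/3}\,\frac{S'\Delta^{2/7}}{\big(\varphi(\AAA')\varphi(\BB')\big)^{2/3}}.
\end{equation}

If $p\notin\PP$ divides an element of $\AAA\cup\BB$, then by maximality all the ratios \eqref{3.6} are at most $1$. Lemma \ref{L1}, with $t=p^{-2/7}$, gives an integer $k_p\geq0$ such that
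\begin{equation}\label{3.8}
\vert v_p(q)-k_p\vert+\vert v_p(r)-k_p\vert\leq1
\end{equation}
for all edges in $\AAA'\times\BB'$ outside a set of mass $O(p^{-8/7}S')$. For the other $p\notin\PP$ we take $k_p=0$, and \eqref{3.8} is trivial. As $\sum p^{-8/7}$ converges, we can choose $p_0$ so that the edges satisfying \eqref{3.8} for every $p\notin\PP$ have mass at least $S'/2$.

Put $d=\prod_{p\notin\PP}p^{k_p}$. For $q\in\AAA'$ and $r\in\BB'$ we write, in lowest terms,
\begin{equation*}
\frac{q}{ud}=\frac{a}{b},\qquad\frac{r}{vd}=\frac{a'}{b'}.
\end{equation*}
Then $b$ and $b'$ divide $d$, and no prime of $\PP$ divides $aba'b'$. If \eqref{3.8} holds for every $p\notin\PP$, then $a,b,a',b'$ are pairwise coprime, and comparing valuations gives
\begin{equation}\label{3.9}
[q,r]=[u,v]\,daa',\qquad n(q,r)=\Delta\,aba'b'.
\end{equation}

For $k,l\geq0$, let $\AAA_k$ be the set of $q\in\AAA'$ with $2^k\leq a<2^{k+1}$, and let $\BB_l$ be the set of $r\in\BB'$ with $2^l\leq a'<2^{l+1}$. Put $X_k=4^kud$ and $Y_l=4^lvd$. Since $[u,v]^2=uv\Delta$, an edge in $\AAA_k\times\BB_l$ satisfying \eqref{3.9} can exist only if $X_kY_l\leq L^2/\Delta$. Therefore
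\begin{equation}\label{3.10}
S'\leq2w(\Delta)\sum_{\substack{k,l\geq0\\ X_kY_l\leq L^2/\Delta}}V_kW_l,
\end{equation}
where
\begin{equation*}
V_k=\sum_{q\in\AAA_k}\varphi(q)w(a)w(b),\qquad W_l=\sum_{r\in\BB_l}\varphi(r)w(a')w(b').
\end{equation*}

We next remove the weights $w$. Write $g=w^{10/3}$ as $g(n)=\sum_{c\mid n}g_0(c)$. The function $g_0$ is multiplicative, it is supported on square-free integers, and $0\leq g_0(p)\ll_A\min\{1,z/p\}$. Hence
\begin{equation*}
H:=\sum_{c\geq1}\frac{g_0(c)}{c}\ll_A(\log z)^{O_A(1)}.
\end{equation*}
We have $\sum_{a\leq y}g(a)\leq yH$, and
\begin{equation*}
\sum_{b\mid d}\varphi(d/b)g(b)=\sum_{c\mid d}g_0(c)\,\frac{d}{c}\leq dH .
\end{equation*}
As $\varphi(q)\leq ua\,\varphi(d/b)$, it follows that $\sum_{q\in\AAA_k}\varphi(q)g(a)g(b)\leq4X_kH^2$. H\"older's inequality, and the same argument for $\BB_l$, now give
\begin{equation}\label{3.11}
V_k\leq\varphi(\AAA_k)^{7/10}(4X_kH^2)^{3/10},\qquad W_l\leq\varphi(\BB_l)^{7/10}(4Y_lH^2)^{3/10}.
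\end{equation}

Since $a=q/(q,ud)$, we see from \eqref{1.1} that $\FF(\AAA_k)$ lies in $\FF_{ud,2^{k+1}}$, which has at most $4X_k$ elements. So \eqref{3.1} gives $\varphi(\AAA_k)\leq\kappa(N+4X_k)$. The corresponding inclusion for $\BB_l$ gives $\varphi(\BB_l)\leq\min\{N,4Y_l\}$. Thus, in the range of summation of \eqref{3.10},
\begin{equation*}
\varphi(\AAA_k)\varphi(\BB_l)\leq\kappa(N^2+16L^2).
\end{equation*}
As $\frac{7}{10}=\frac23+\frac1{30}$, we infer from \eqref{3.11} that
\begin{equation*}
V_kW_l\ll H^{6/5}\big(\kappa(N^2+L^2)\big)^{1/30}\big(\varphi(\AAA_k)\varphi(\BB_l)\big)^{2/3}(X_kY_l)^{3/10}.
\end{equation*}
The product $X_kY_l=4^{k+l}uvd^2$ depends only on $k+l$. We first sum with $k+l$ fixed, using \eqref{3.3}, and then sum the resulting geometric series. This yields
\begin{equation*}
\frac{S'}{\big(\varphi(\AAA')\varphi(\BB')\big)^{2/3}}\ll w(\Delta)H^{6/5}\big(\kappa(N^2+L^2)\big)^{1/30}\Big(\frac{L^2}{\Delta}\Big)^{3/10}.
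\end{equation*}
Finally $w(\Delta)\leq\prod_{p\mid\Delta}e^{2A}\ll_A\Delta^{1/70}$ and $\frac27+\frac1{70}=\frac3{10}$, so $\Delta$ disappears from \eqref{3.7}. We are left with
\begin{equation*}
S\ll_AH^{6/5}\kappa^{1/30}N^2(1+T^2)^{1/30}T^{3/5},
\end{equation*}
which implies \eqref{3.2}.
\end{proof}

\section{Proof of Theorem \ref{T1}.}

We first show that for $\AAA$, $\BB$, $N$, $\kappa$ as in Proposition \ref{P1}, and all $\lambda>0$,
\begin{equation}\label{4.1}
\sum_{q\in\AAA,\ r\in\BB}\frac{\varphi(q)\varphi(r)}{N^2}\bigg\vert\frac{G(\lambda\tau)}{\tau}-\lambda\bigg\vert\ll\kappa^{1/30}\big(\lambda^{1/3}+\lambda^{2/5}\big).
\end{equation}
If $\lambda\tau<1$, then $G(\lambda\tau)=0$. By \eqref{3.2} with $A=1$, $z=3$ and $T=1/\lambda$, these pairs contribute $\ll\kappa^{1/30}\lambda(\lambda^{-3/5}+\lambda^{-2/3})$. For the pairs with $2^i\leq\lambda\tau<2^{i+1}$, where $i\geq0$, we use \eqref{2.2} and \eqref{3.2} with $z=2^{i+2}$ and $T=2^{i+1}/\lambda$. They contribute
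\begin{equation*}
\ll\frac{\lambda}{2^i}\,(i+2)^{C+1}\kappa^{1/30}\bigg(\Big(\frac{2^i}{\lambda}\Big)^{3/5}+\Big(\frac{2^i}{\lambda}\Big)^{2/3}\bigg).
\end{equation*}
Summing over $i$ gives \eqref{4.1}. For $\AAA=\BB=\QQ$ and $N=\varphi(\QQ)$, condition \eqref{3.1} holds with $\kappa=\kappa(\QQ)$. So \eqref{1.2} follows from \eqref{2.1} and \eqref{4.1}. In particular (d) implies (a), and clearly (a) implies (b).

For the other two implications, let $\Prob$ be the probability measure on $\QQ^2$ that gives $(q,r)$ the mass $\varphi(q)\varphi(r)/N^2$, and let $\E[\,\cdot\,;\mathcal{E}]$ denote the integral over a set $\mathcal{E}$. We abbreviate $w_z(n(q,r))$ to $w_z$. Condition (c) says that $\Prob(\tau\leq T)\rightarrow0$ for every $T$.

Suppose that $\kappa(\QQ)\geq\delta$, with the maximum attained at $(d,M)$. Then $dM^2\ll N/\delta$, and the $q\in\QQ$ with $q/(q,d)\leq M$ account for at least $\delta N$ fractions. Any two such denominators $q,r$ divide $d\cdot\frac{q}{(q,d)}\cdot\frac{r}{(r,d)}$, so that $[q,r]\leq dM^2$. Hence $\Prob(\tau\leq T)\geq\delta^2$ for some $T\ll1/\delta$. This shows that (c) implies (d).

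It remains to prove that (b) implies (c). We claim that for all $\delta>0$ and $T\geq1$ there is $\eps=\eps(\delta,T)\in(0,1)$ such that $\Prob(\tau\leq T)\geq\delta$ implies
\begin{equation}\label{4.2}
\RR_\QQ(\lambda)\leq\Big(1-\frac{\delta}{2}\Big)\lambda\qquad\mbox{for some $\lambda\in[\eps^2,\eps]$.}
\end{equation}
The pairs with $\tau\leq T$ contribute nothing to \eqref{2.1} when $\lambda<1/T$. We must show that the other pairs cannot make up this deficit for all $\lambda$ at once.

Since \eqref{3.1} always holds with $\kappa=1$, Proposition \ref{P1} gives
\begin{equation}\label{4.3}
\E\big[w_z^A;\tau\leq t\big]\ll_At(\log z)^{C(A)},\qquad t\geq1.
\end{equation}
Let $k$ be a large integer, let $Y>T$ be large in terms of $k$ and $\delta$, and put $\eps=Y^{-k}$. For $\eps^2\leq\lambda\leq\eps$, formula \eqref{2.1} gives
\begin{equation*}
\frac{\RR_\QQ(\lambda)}{\lambda}=\E\bigg[\frac{G(\lambda\tau)}{\lambda\tau};\lambda\tau>Y\bigg]+\E\bigg[\frac{G(\lambda\tau)}{\lambda\tau};\lambda\tau\leq Y\bigg]=:U(\lambda)+V(\lambda).
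\end{equation*}
Note that if $z\geq Y$ and $\lambda\tau\leq z$, then $\tau\leq z^{2k+1}$.

The pairs with $\tau\leq T$ do not occur in $U(\lambda)$. Splitting into the ranges $z/2<\lambda\tau\leq z$, with $z=2Y,4Y,\dots$, we get from \eqref{2.2}
\begin{equation*}
U(\lambda)\leq1-\delta+O\bigg(\sum_z\frac{\log z}{z}\,\E\big[w_z;\tau\leq z^{2k+1}\big]\bigg).
\end{equation*}
By H\"older's inequality and \eqref{4.3} with $A=4k+2$, the last expectation is $\ll_kz^{1/2}(\log z)^{O_k(1)}$. Hence
\begin{equation}\label{4.4}
U(\lambda)\leq1-\delta+O_k(Y^{-1/3}).
\end{equation}

We estimate $V$ on average. Substituting $X=\lambda\tau$ and using \eqref{2.3}, we find
\begin{equation*}
\begin{split}
\int_{\eps^2}^{\eps}V(\lambda)\,\frac{d\lambda}{\lambda}&\leq\E\bigg[\int_1^YG(X)\,\frac{dX}{X^2};\tau\leq Y^{2k+1}\bigg]\\
&\leq\E\bigg[\sum_{h\leq Y}\frac{f(h)}{h};\tau\leq Y^{2k+1}\bigg]\ll\E\big[w_Y^{1/Y};\tau\leq Y^{2k+1}\big]\log Y,
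\end{split}
\end{equation*}
with an absolute implied constant. The last expectation is at most $\E[w_Y;\tau\leq Y^{2k+1}]^{1/Y}$, and by \eqref{4.3} this is at most $2$ when $Y$ is large in terms of $k$. The interval $[\eps^2,\eps]$ has measure $k\log Y$ with respect to $d\lambda/\lambda$, so it contains a point with $V(\lambda)\ll1/k$. Choosing first $k$ and then $Y$, and using \eqref{4.4}, we obtain \eqref{4.2}.

If (c) fails, then for some $\delta$ and $T$ the inequality \eqref{4.2} holds for infinitely many $\QQ_j$, at points $\lambda_j\in[\eps^2,\eps]$. Along a subsequence, $\lambda_j\rightarrow\lambda_*>0$. Each $\RR_{\QQ_j}$ is nondecreasing, so (b) fails for every $\lambda$ with $(1-\delta/2)\lambda_*<\lambda<\lambda_*$. This completes the proof.

\section{Proof of Theorem \ref{T2}.}

Let $N=\varphi(\QQ)$ and start with $\AAA=\QQ$. If \eqref{3.1} fails with $\kappa=\eps$ for some $(d,M)$, we remove from $\AAA$ all $q$ with $q/(q,d)\leq M$, let them form the next set $\QQ_i$, and repeat. Then
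\begin{equation*}
\FF(\QQ_i)\subset\FF_{d,M},\qquad\varphi(\QQ_i)>\eps\big(N+\vert\FF_{d,M}\vert\big).
\end{equation*}
So $\FF(\QQ_i)$ has the required density, and the process stops after at most $1/\eps$ steps. The remaining set $\QQ_0$ satisfies \eqref{3.1} with $\kappa=\eps$.

The pairs in $\QQ'\times\QQ'$ contribute $\rho\,\RR_{\QQ'}(\rho\lambda)$ to \eqref{2.1}. The other pairs form the sets $\QQ_0\times\QQ$ and $\QQ'\times\QQ_0$, and their weights $\varphi(q)\varphi(r)/N^2$ add up to $1-\rho^2$. By the symmetry in $q$ and $r$, the estimate \eqref{4.1} with $\AAA=\QQ_0$ applies to both sets. This gives \eqref{1.3}.

\section{Proof of Theorem \ref{T3}.}

Write $N=\varphi(\QQ)$ and $\kappa=\kappa(\QQ)$, and let the maximum be attained at $(d_0,M)$. Let $\QQ^*$ be the set of $q\in\QQ$ with $q/(q,d_0)\leq M$. By \eqref{1.1},
\begin{equation}\label{6.1}
\varphi(\QQ^*)\gg\kappa\max\{N,d_0M^2\}.
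\end{equation}
For $q\in\QQ^*$ write $q/d_0=a/b$ in lowest terms. Then $a\leq M$ and $b\mid d_0$. Put $B=d_0M/Q$. Since $Q\leq q\leq2Q$, we have $b\leq B$ and $a\leq2Mb/B$. In particular $B\geq1$. Also $\varphi(q)\leq a\,\varphi(d_0/b)\leq a\,\varphi(d_0)/\varphi(b)$. Therefore
\begin{equation*}
\varphi(\QQ^*)\leq\sum_{\substack{b\mid d_0\\ b\leq B}}\Big(\frac{2Mb}{B}\Big)^2\frac{\varphi(d_0)}{\varphi(b)}\leq\frac{4M^2\varphi(d_0)}{B}\sum_{\substack{b\mid d_0\\ b\leq B}}\frac{b}{\varphi(b)}.
\end{equation*}
A nonnegative multiplicative function $g$ that is bounded by the divisor function satisfies
\begin{equation*}
\sum_{b\leq B}g(b)\ll B\exp\bigg(\sum_{p\leq B}\frac{g(p)-1}{p}\bigg)
\end{equation*}
(see Theorem 14.2 in \cite{Kou}). We take $g(b)=b/\varphi(b)$ if all prime factors of $b$ divide $d_0$, and $g(b)=0$ otherwise. The right-hand side is then $\ll Bd_0/(\varphi(d_0)\log2B)$, and hence
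\begin{equation*}
\varphi(\QQ^*)\ll\frac{d_0M^2}{\log2B}.
\end{equation*}
Comparing with \eqref{6.1}, we get $\log2B\ll1/\kappa$.

Some value $b\leq B$ accounts for at least $\varphi(\QQ^*)/B$ of the sum $\varphi(\QQ^*)$. The corresponding $q$ are multiples of $d=d_0/b$, and
\begin{equation*}
\frac{Q^2}{d}\leq\frac{Q^2B}{d_0}=\frac{d_0M^2}{B}\leq d_0M^2 .
\end{equation*}
Thus \eqref{1.4} follows from \eqref{6.1}.

In part (b) we have $QW\leq N\leq2QW$. A pair with $(q,r)\geq D$ has $\tau\leq T$, where $T=4Q^2/(DN)\leq4/\delta$. Hence, by Proposition \ref{P1},
\begin{equation*}
\frac{\delta}{4}\leq\Prob(\tau\leq T)\ll\kappa^{1/30}\big(T^{3/5}+T^{2/3}\big).
\end{equation*}
This gives both $\kappa\gg_\delta1$ and $T\gg_\delta1$. For the integer $d$ in \eqref{1.4} we then have $\varphi(\QQ\cap d\Z)\gg_\delta N$, so its multiples have weight $\gg_\delta W$. Moreover $N\geq\varphi(\QQ\cap d\Z)\gg_\delta Q^2/d$, which gives $d\gg_\delta Q^2/N=DT/4\gg_\delta D$.

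\section{Proof of Theorem \ref{T4}.}

The idea is to realize $\FF(\QQ_j)$ as an almost independent thinning of a denser set, to which \eqref{1.2} applies. As in \cite{Hoo} and \cite{GK}, the independence comes from the Chinese remainder theorem.

For any nonempty finite $\AAA\subset\N$ and $0<\mu<\varphi(\AAA)$, let $Z$ be the number of points of $\FF(\AAA)$ in a random arc of length $\mu/\varphi(\AAA)$. From now on $\E$ denotes the mean over the position of the arc. Then $\E Z=\mu$, and by \eqref{1.2}
\begin{equation}\label{7.1}
\E\,Z(Z-1)=2\int_0^\mu\RR_\AAA(t)\,dt=\mu^2+O\big(\mu^{4/3}+\mu^{7/5}\big).
\end{equation}

Fix $\Lambda>1$ and a bounded interval $I$ containing all the $I_i$. We drop the index $j$, noting that $N\geq\varphi(m_j)\rightarrow\infty$. Since $\sum_{p\mid m_j}1/p\rightarrow\infty$, we can choose a divisor $m$ of $m_j$, with $(m,m_j/m)=1$, such that the least prime factor of $m$ tends to infinity and $m/\varphi(m)\rightarrow\Lambda$. Write $\QQ=m\BB$, where the elements of $\BB$ are coprime to $m$, and consider
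\begin{equation*}
\FF^*=\FF(\BB)+\tfrac{1}{m}\Z=\FF\big(\{bk : b\in\BB,\ k\mid m\}\big).
\end{equation*}
This set has $Nm/\varphi(m)\sim\Lambda N$ elements. Each $y\in\FF^*$ can be written uniquely as $y'+u(y)/m$, with $y'\in\FF(\BB)$ and $u(y)\in\Z/m\Z$. It lies in $\FF(\QQ)$ exactly when $(u(y),m)=1$. Let $Z_i(x)$ be the number of points of $\FF^*$ in $x+I_i/N$. By \eqref{7.1},
\begin{equation}\label{7.2}
\limsup_{j\rightarrow\infty}\ \E\,\bigg\vert\frac{Z_i}{\Lambda}-\vert I_i\vert\bigg\vert\ll_I\Lambda^{-3/10}.
\end{equation}

For $p\mid m$, let $P_p(x)$ be the number of ordered pairs of distinct points of $\FF^*$ in $x+I/N$ whose values of $u$ agree modulo $p$. The $p$ classes of $u$ modulo $p$ are translates of $\FF(\BB)+\frac{p}{m}\Z$, which is again of the form $\FF(\AAA)$ and has $\vert\FF^*\vert/p$ elements. Applying \eqref{7.1} to each class, with $\mu\ll_{\Lambda,I}1/p$, we get $\E P_p\ll_{\Lambda,I}p^{-1/3}$. Thus $\Theta(x)=\sum_{p\mid m}P_p(x)/p$ satisfies
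\begin{equation}\label{7.3}
\E\,\Theta\ll_{\Lambda,I}\sum_{p\mid m}p^{-4/3}\rightarrow0 .
\end{equation}

We now replace $x$ by $x+h/m$, where $h$ is uniform in $\Z/m\Z$ and independent of $x$. This does not change its law. The points of $\FF^*$ in the new arc are the points $y+h/m$ with $y\in\FF^*\cap(x+I/N)$. We say that $y$ \emph{survives} if $y+h/m\in\FF(\QQ)$, that is, if $(u(y)+h,m)=1$.

Fix $x$ and take $k$ of these points $y$. If their values of $u$ occupy $k_p$ classes modulo $p$, then $0\leq k-k_p\leq P_p(x)$. The probability that they all survive is
\begin{equation*}
\prod_{p\mid m}\Big(1-\frac{k_p}{p}\Big)=\Lambda^{-k}\exp\big(O(\Theta(x))+o(1)\big),
\end{equation*}
uniformly for bounded $k$. The number of points of $\FF^*$ in $x+I/N$ has bounded mean, and $\Theta\rightarrow0$ in probability by \eqref{7.3}. By inclusion and exclusion, the survival indicators can therefore be replaced by independent Bernoulli variables of mean $1/\Lambda$, at a cost $o(1)$ in total variation.

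Given $x$, the $s$ counts then become independent binomial variables with parameters $(Z_i,1/\Lambda)$. The total variation distance from such a variable to a Poisson variable of mean $\vert I_i\vert$ is at most $Z_i/\Lambda^2+\big\vert Z_i/\Lambda-\vert I_i\vert\big\vert$. By \eqref{7.2}, the joint law of the counts in the theorem is thus within $O_{I,s}(\Lambda^{-3/10})+o(1)$ of the stated limit. Letting $\Lambda\rightarrow\infty$ proves the first assertion.

Let $D_j(t)$ be the proportion of gaps of $\FF(\QQ_j)$ longer than $t/N_j$. A random arc of length $\lambda/N_j$ is empty with probability $\int_\lambda^\infty D_j(t)\,dt$, and we have shown that this tends to $e^{-\lambda}$ for every $\lambda>0$. Since each $D_j$ is nonincreasing, $D_j(\lambda)\rightarrow e^{-\lambda}$. This completes the proof.

\begin{remark}\label{R2}
{\rm The condition $\kappa\rightarrow0$ does not imply Poisson triple correlation. Let $H=\lfloor Q^{1/3}\rfloor$ and $\QQ=(Q,Q+H]\cap\Z$. Then $N\asymp QH$, and $[q,r]\geq Q^2/H$ for distinct $q,r\in\QQ$. So condition (c) of Theorem \ref{T1} holds as $Q\rightarrow\infty$.

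Take coprime integers $q,h$ with $Q<q\leq Q+H/3$ and $1\leq h\leq H/3$, put $n=q(q+h)(q+2h)$, and take $1\leq k\leq Q/H$ with $(k,n)=1$. The sum $\sum_{p\mid n}1/p$ is bounded on average over $q$ and $h$, so there are $\gg QH$ such triples $(q,h,k)$. Solve $bq-ah=k$. The three fractions $(a+ib)/(q+ih)$, $i=0,1,2$, are reduced, and their consecutive differences are
\begin{equation*}
\frac{k}{q(q+h)}\qquad\mbox{and}\qquad\frac{k}{(q+h)(q+2h)}.
\end{equation*}
Both are $O(1/N)$, and their ratio tends to $1$. Hence every limit of the $3$-level correlation measures gives positive mass to a line.}
\end{remark}

\bigskip

\end{document}
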